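# Lipschitz constants of K-theory classes

Claude

*Autonomous unpublished manuscript*

> We determine the infimum of the Lipschitz constants of the projections or unitaries that represent a given K-theory class of a compact subset $X$ of Hilbert space. If $R$ is the supremum of the radii of the neighbourhoods of $X$ to which the class extends, this infimum is $1/(2R)$ for projections and $1/R$ for unitaries. We apply the formula to the Lipschitz control theorem of Wang, Xie and Yu for $m$-dimensional simplicial complexes, where the best known constant was exponential in $m$. The optimal constant has order $m$ for the $\ell^1$ metric and order $\sqrt m$ for the spherical metric. For the two chordal metrics we find its exact value. We also obtain a sharp bound for the Euclidean filling radius of a spin manifold of positive scalar curvature.

## 1. Introduction

Slowly varying vector bundles play a part in several subjects. They give obstructions to positive scalar curvature [GL] and prove cases of the Novikov conjecture [CGM]. They also allow one to compare bundles over spaces that are close in the Gromov–Hausdorff distance [R]. Such a bundle can be described by a projection-valued function with a small Lipschitz constant in the operator norm. The basic problem is to find how small this constant can be made within a given K-theory class, when the size of the matrices is left free.

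For simplicial complexes the main result is due to J. Wang, Z. Xie and G. Yu [WXY, Theorem 1.5]. They proved that every K-theory class of a locally finite $m$-dimensional complex, with its $\ell^1$ path metric, has a representative whose Lipschitz constant is bounded in terms of $m$ alone. Their bound has the form $Cm^{C'm}$. This theorem is the key to their decay estimate for scalar curvature. It was applied again in [GY], and the associated Lipschitz K-theory is studied further in [GWY]. Together with B. Zhu, they later lowered the bound to an exponential function of $m$ and asked for the optimal constants [WXYZ, Section 3]. We know of no better bound in the literature.

Both proofs proceed by induction on the dimension and lose a factor at each step. Here the representative is constructed in one step. We place the space in a Hilbert space and replace a given representative by an affine matrix-valued function with a large spectral gap. The dimension of the space does not enter the resulting estimate.

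It is convenient to treat both degrees together. A projection $p$ is replaced by the symmetry $2p-1$, and a unitary $u$ by the symmetry $\begin{pmatrix}0&u^*\\u&0\end{pmatrix}$. We denote by $\lambda(\alpha)$ the infimum of the Lipschitz constants of the symmetries that represent a class $\alpha$. The infimum is then $\lambda(\alpha)/2$ for projections and $\lambda(\alpha)$ for unitaries.

Let $X$ be a compact subset of a real Hilbert space. We denote by $R(\alpha)$ the supremum of the numbers $r$ such that $\alpha$ extends to the $r$-neighbourhood of $X$ (see (2.3)). Our main result (Theorem 3.4) is the identity
$$\lambda(\alpha)=1/R(\alpha).$$

Let $L_m$ be the supremum of $\lambda(\alpha)$ over all classes of all finite complexes of dimension at most $m$. We show (Theorem 4.3) that
$$L_m=\sqrt{(m+1)(m+2)}\qquad\text{and}\qquad L_m=\sqrt{m+2}$$
for the chordal metrics of the affine and spherical realizations, respectively. For the $\ell^1$ path metric and the spherical path metric we obtain (Theorem 5.2), respectively,
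$$\frac{\pi}{8}(m+1)\le L_m\le\sqrt{\frac{(m+1)(m+2)}{2}}\qquad\text{and}\qquad\frac\pi4\sqrt m\le L_m\le\sqrt{m+2}.$$
The upper bounds remain valid for locally finite complexes (Proposition 5.3). The control of supports in [WXY] can also be obtained with a linear constant (Proposition 5.4).

Finally we consider a closed spin $n$-manifold with scalar curvature at least $n(n-1)$, and an area-nonincreasing map from it into any Euclidean space. We prove (Theorem 6.1) that the image of the fundamental class vanishes rationally in every neighbourhood of radius greater than $1$. The radius $1$ is optimal.

For the two path metrics we do not find the exact value of $L_m$. The ratios of our upper and lower bounds tend to $4\sqrt2/\pi$ and $4/\pi$. We make no claim about the size of the matrices.

## 2. The Lipschitz constant and the radius of a class.

In this section we define the two invariants and prove the easier inequality between them. We write $|\cdot|$ for the norm of a Hilbert space and $\|\cdot\|$ for the operator norm. For a subset $X$ of a real Hilbert space $\mathcal H$ we put
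$$N_r(X)=\{y\in\mathcal H:\operatorname{dist}(y,X)<r\}.$$

**Definition 2.1.** A *symbol of degree* $0$ on a topological space is a continuous map $a$ into the invertible Hermitian $k\times k$ matrices, for some $k$. For a *symbol of degree* $1$ we require in addition that $k=2l$ and that $a$ anticommute with $\tau=1_l\oplus(-1_l)$, that is,
$$a=\begin{pmatrix}0&T^*\\T&0\end{pmatrix}.$$

For a compact space $X$, put $\tilde K^0(X)=K^0(X)/\mathbb Z[1]$ and $\tilde K^1(X)=K^1(X)$. The *class* $[a]\in\tilde K^i(X)$ of a symbol of degree $i$ is the class of its positive spectral projection if $i=0$, and the class of $T$ if $i=1$.

**Remark 2.2.** The following facts are standard.

1. Every element of $\tilde K^i(X)$ is the class of a symbol. Homotopic symbols have the same class, and constant symbols have class zero.
2. A symbol $a$ is homotopic to $\operatorname{sgn}a=a(a^2)^{-1/2}$. A symbol $s$ with $s^2=1$ will be called a *symmetry*. In degree $0$ it is $2p-1$ for a projection $p$, and $\operatorname{Lip}(s)=2\operatorname{Lip}(p)$. In degree $1$ its block $T$ is unitary, and $\operatorname{Lip}(s)=\operatorname{Lip}(T)$.
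3. In degree $1$ we may use any graded Hermitian space whose two summands have the same finite dimension. The class does not depend on the orthonormal bases chosen in the summands, because the unitary groups are connected.

**Definition 2.3.** Let $X$ be a compact metric space and $\alpha\in\tilde K^i(X)$. The *Lipschitz constant* of $\alpha$ is
$$\lambda(\alpha)=\inf\{\operatorname{Lip}(s): s\text{ is a symmetry on }X,\ [s]=\alpha\}.$$
If $X\subset\mathcal H$, the *radius* of $\alpha$ is
$$R(\alpha)=\sup\{r>0:\text{ there is a symbol }b\text{ on }N_r(X)\text{ with }[b|_X]=\alpha\}.$$

Note that $R(\alpha)>0$ by the Tietze extension theorem. We use the convention $1/\infty=0$.

**Lemma 2.4.** *Let $s_1,\dots,s_q$ be Hermitian unitary matrices, and let $t_i\ge0$ with $\sum t_i=1$. If*
$$\sum_{i,j}t_it_j\|s_i-s_j\|^2<2,$$
*then $\sum t_is_i$ is invertible.*

Proof. If $\xi$ is a unit vector, so is each $s_i\xi$. Hence
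$$\Big|\sum_i t_is_i\xi\Big|^2=1-\frac12\sum_{i,j}t_it_j|s_i\xi-s_j\xi|^2>0.\qquad\square$$

The next lemma is a case of the $\sin\Theta$ theorem of Davis and Kahan [DK]. We include its short proof because the constant matters.

**Lemma 2.5.** *Let $a,a'$ be Hermitian matrices with no eigenvalues in $(-g,g)$, where $g>0$. Then*
$$\|\operatorname{sgn}a-\operatorname{sgn}a'\|\le\|a-a'\|/g.$$

Proof. Let $p,p'$ be the positive spectral projections. Integrating the derivative of $e^{-ta}p(1-p')e^{ta'}$, we get
$$p(1-p')=\int_0^\infty e^{-ta}\,p(a-a')(1-p')\,e^{ta'}\,dt.$$
So $\|p(1-p')\|\le\|a-a'\|/(2g)$. By symmetry the same bound holds for $(1-p)p'$. Now $p-p'=p(1-p')-(1-p)p'$, and these two terms have orthogonal ranges and orthogonal initial spaces. Therefore $\|p-p'\|\le\|a-a'\|/(2g)$. $\square$

**Proposition 2.6.** *Let $X\subset\mathcal H$ be compact, let $s$ be an $L$-Lipschitz symmetry on $X$ with $L>0$, and let $0<r<1/L$. Then $s$ is homotopic to the restriction of a symbol defined on $N_r(X)$. In particular, $\lambda(\alpha)\ge1/R(\alpha)$ for every class $\alpha$.*

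Proof. Choose $x_1,\dots,x_q\in X$ such that the open balls of radius $1/L-r$ centred at these points cover $X$. The functions $(1/L-|y-x_i|)_+$ have no common zero in $N_r(X)$. Dividing by their sum gives a partition of unity $(t_i)$. Put
$$b(y)=\sum_i t_i(y)\,s(x_i).$$
For any convex combination of points of a Hilbert space,
$$\sum_{i,j}t_it_j|x_i-x_j|^2\le2\sum_it_i|x_i-y|^2 .$$
Only points with $|x_i-y|<1/L$ occur in $b(y)$. So Lemma 2.4 shows that $b(y)$ is invertible.

If $y\in X$, the same argument applies to $(1-t)s(y)+tb(y)$ for $t\in[0,1]$, with $y$ added to the list of points. This is the required homotopy. $\square$

**Remark 2.7.** Rieffel [R] extends Lipschitz projections to nearby spaces in the setting of arbitrary compact metric spaces. Proposition 2.6 is a Hilbert space version of this principle, with a constant that will turn out to be exact.

## 3. The linear pencil of a class.

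We now prove the opposite inequality. We first represent a class by a family of differential operators that depends affinely on the point of $X$. Then we compress this family to a space of finite dimension.

**Definition 3.1.** A *pencil* on $\mathcal H$ is a map $G(x)=A+\Gamma(x)$, where $A$ is a Hermitian matrix and $\Gamma$ is a real linear map into the Hermitian matrices with $\|\Gamma(x)\|\le|x|$. It has *gap* $g$ on $X$ if, for every $x\in X$, the matrix $G(x)$ has no eigenvalues in $(-g,g)$. In degree $1$ we also require that $G$ anticommute with a grading, as in (2.1).

**Remark 3.2.** We recall the Bott–Dirac operator (see [W], [HKT]). Let $\Lambda$ be the exterior algebra of $\mathbb C^N$, with grading $\varepsilon=(-1)^{\deg}$. Let $\theta_j$ be exterior multiplication by the $j$-th basis vector, and put
$$c_j=\theta_j+\theta_j^*,\qquad \hat c_j=\theta_j-\theta_j^*,\qquad c(v)=\sum_j v_jc_j\quad(v\in\mathbb R^N).$$

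1. The $2N+1$ operators $c_j,\hat c_j,\varepsilon$ anticommute pairwise, and $c_j^2=\varepsilon^2=1$, $\hat c_j^2=-1$. In particular $\|c(v)\|=|v|$.
2. For $h>0$, the operator
$$B=h\sum_j\hat c_j\,\partial_j+c(y)$$
is symmetric on the Schwartz functions in $L^2(\mathbb R^N;\Lambda)$, and it anticommutes with $\varepsilon$. Its square is
$$B^2=-h^2\Delta+|y|^2+h\sum_j\hat c_jc_j,\qquad \sum_j\hat c_jc_j=2\deg-N.$$
3. Products of Hermite functions with basis vectors of $\Lambda$ form an orthonormal basis of eigenvectors of $B^2$. The eigenvalues are $2hn$, $n=0,1,2,\dots$, and each has finite multiplicity. The kernel is spanned by a Gaussian of degree zero.
4. Let $W_n$ be the sum of the eigenspaces of $B^2$ with eigenvalues at most $2hn$. It is invariant under $B$ and $\varepsilon$, so it splits as $W_n^+\oplus W_n^-$. On the orthogonal complement of its kernel in $W_n$, the operator $B$ is invertible and reverses the grading. Hence
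$$\dim W_n^+-\dim W_n^-=1.\tag{1}$$

**Theorem 3.3.** *Let $X\subset\mathcal H$ be compact, let $b_0$ be a symbol on $N_r(X)$, and let $0<g<r$. Then there is a pencil $G$ of the same degree, with gap $g$ on $X$, such that $[G|_X]=[b_0|_X]$.*

Proof. First we reduce to finite dimension. Take $0<\eta<r-g$ and an orthogonal projection $Q$ of finite rank such that $|x-Qx|<\eta$ on $X$. The $(r-\eta)$-neighbourhood of $QX$ in $Q\mathcal H$ lies in $N_r(X)$. Moreover $b_0\circ Q$ is homotopic to $b_0$ on $X$, along the segments from $Qx$ to $x$. So if $G$ is a solution for $QX$, then $G\circ Q$ is a solution for $X$. From now on $\mathcal H=\mathbb R^N$.

Fix $g<g_1<g_2<r$. Let $\chi$ be a continuous function with compact support in $N_r(X)$, equal to $1$ on $N_{g_2}(X)$. Mollify $2g_2\,\chi\operatorname{sgn}b_0$ with a uniform error less than $g_2$. This gives a smooth, compactly supported function $b$ on $\mathbb R^N$, with values in the Hermitian $k\times k$ matrices, such that
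$$b^2\ge g_2^2\ \text{ on }N_{g_2}(X),\qquad [b|_X]=[b_0|_X].$$
In degree $1$ the function $b$ still anticommutes with $\tau$. Put $M_1=\max_j\sup_y\|\partial_jb(y)\|$, and choose $h>0$ so that
$$g_2^2-hN(1+M_1)\ge g_1^2.$$

*Step 1: a family of operators with a gap.* For $x\in X$ and $t\in[0,1]$ put
$$a_{x,t}(y)=b\big(x+t(y-x)\big).$$
On the Schwartz functions of $y$ with values in $\Lambda\otimes\mathbb C^k$, consider
$$F_{x,t}=B+V_{x,t},\qquad V_{x,t}=-c(x)+\varepsilon\otimes a_{x,t}(y).$$
The anticommutation relations give
$$F_{x,t}^2=-h^2\Delta+|y-x|^2+a_{x,t}(y)^2+h\sum_j\hat c_jc_j+h\sum_j\hat c_j\varepsilon\otimes\partial_ja_{x,t}(y).$$
The last two terms together have norm at most $hN(1+M_1)$.

For each $y$, either $|y-x|\ge g_2$, or else $x+t(y-x)\in N_{g_2}(X)$. In both cases
$$|y-x|^2+a_{x,t}(y)^2\ge g_2^2.$$
Since $-\Delta\ge0$, every Schwartz function $\psi$ satisfies
$$|F_{x,t}\psi|\ge g_1|\psi|.\tag{2}$$

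*Step 2: compression.* Let $E_n$ be the orthogonal projection onto $W_n\otimes\mathbb C^k$, and let $G_{x,t}$ be the restriction of $E_nF_{x,t}$ to this space. We claim that, for $n$ large, no $G_{x,t}$ has an eigenvalue in $(-g,g)$.

The operators $V_{x,t}$ are bounded by a constant $M$. By dominated convergence they depend strongly continuously on $(x,t)$. Therefore $(x,t,\psi)\mapsto V_{x,t}\psi$ is jointly continuous, and the Hermitian matrices $G_{x,t}$ depend continuously on $(x,t)$.

Let $\mathcal C$ be the closure of the set of all $\psi\in\bigcup_nW_n\otimes\mathbb C^k$ with $|\psi|\le1$ and $|B\psi|\le g+M$. This set is compact, since its elements satisfy
$$|(1-E_n)\psi|^2\le\frac{(g+M)^2}{2h(n+1)}\qquad\text{for all }n.$$
Hence the vectors $V_{x,t}\psi$, with $\psi\in\mathcal C$, also form a compact set. We can thus fix $n$ such that
$$|(1-E_n)V_{x,t}\psi|\le g_1-g\qquad(x\in X,\ t\in[0,1],\ \psi\in\mathcal C).$$

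Suppose that $G_{x,t}\psi=\mu\psi$, with $|\psi|=1$ and $|\mu|<g$. As $B$ preserves $W_n$, we have $B\psi=\mu\psi-E_nV_{x,t}\psi$. So $\psi\in\mathcal C$, and
$$|F_{x,t}\psi|=|\mu\psi+(1-E_n)V_{x,t}\psi|<g_1.$$
This contradicts (2), and the claim is proved.

In degree $1$, all the operators $F_{x,t}$ anticommute with $\varepsilon\otimes\tau$, while $E_n$ commutes with it. The two eigenspaces of $\varepsilon\otimes\tau$ in $W_n\otimes\mathbb C^k$ have equal dimension. So in either degree, $G_{x,t}$ is a homotopy of symbols on $X$.

*Step 3: the two ends of the homotopy.* For $t=1$ we have $a_{x,1}(y)=b(y)$, which does not depend on $x$. Therefore
$$G(x):=G_{x,1}=E_n\big(B+\varepsilon\otimes b(y)\big)E_n-E_n\,c(x)\,E_n$$
is a pencil, and it has gap $g$ on $X$.

For $t=0$ we have
$$G_{x,0}=\beta(x)\otimes1+\varepsilon\otimes b(x),$$
where $\beta(x)$ is the compression of $B-c(x)$ to $W_n$. Since $\beta(x)$ anticommutes with $\varepsilon$,
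$$\big(\kappa\,\beta(x)\otimes1+\varepsilon\otimes b(x)\big)^2=\kappa^2\beta(x)^2\otimes1+1\otimes b(x)^2>0\qquad(0\le\kappa\le1).$$
Thus $G|_X$ is homotopic to the symbol $\varepsilon\otimes b|_X$ on $W_n\otimes\mathbb C^k$.

It remains to compute the class of this symbol. Put $w_\pm=\dim W_n^\pm$. In degree $0$, let $p$ be the positive spectral projection of $b|_X$. That of $\varepsilon\otimes b|_X$ is a sum of $w_+$ copies of $p$ and $w_-$ copies of $1-p$. Its class in $\tilde K^0(X)$ is $(w_+-w_-)[p]$.

In degree $1$, let $T$ be the lower left block of $b|_X$. With respect to $\varepsilon\otimes\tau$, the corresponding block of $\varepsilon\otimes b|_X$ is a sum of $w_+$ copies of $T$ and $w_-$ copies of $-T^*$. Its class is $(w_+-w_-)[T]$.

In both cases (1) gives $[G|_X]=[b|_X]$. $\square$

**Theorem 3.4.** *Let $X$ be a compact subset of a real Hilbert space, and let $\alpha\in\tilde K^i(X)$, $i=0,1$. Then*
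$$\lambda(\alpha)=1/R(\alpha).$$

Proof. Let $0<g<R(\alpha)$. By Theorem 3.3, $\alpha$ is represented by a pencil $G$ with gap $g$ on $X$. By Lemma 2.5, the symmetry $\operatorname{sgn}G$ is $(1/g)$-Lipschitz on $X$. So $\lambda(\alpha)\le1/R(\alpha)$. The opposite inequality is Proposition 2.6. $\square$

**Corollary 3.5.** *Let $p,q$ be $L$-Lipschitz projections over a compact set $X\subset\mathcal H$, with $L>0$, and let $\delta>0$. Then the classes of $p\otimes q$ and of all exterior powers of $p$ in $\tilde K^0(X)$ are represented by $(L+\delta)$-Lipschitz projections.*

Proof. By Proposition 2.6, up to homotopy $p$ and $q$ extend to $N_r(X)$ for every $r<1/(2L)$. Then so do their tensor product and their exterior powers. Apply Theorem 3.4. $\square$

**Remark 3.6.** The two tools in the proof of Theorem 3.3 are known. Families of Bott–Dirac operators over a subset of Hilbert space were used by Yu [Y] for the coarse Baum–Connes conjecture. The compression of a Dirac operator plus a mass term to a spectral window is the spectral localizer of Loring and Schulz-Baldes ([Lo], [LS]; see also [K]). What we add is the observation that, with $b$ itself as the mass term, the localizer is affine in $x$ and has gap arbitrarily close to the radius of the class.

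## 4. The chordal metrics on a simplicial complex.

Theorem 3.4 reduces the computation of the optimal constant to a question about neighbourhoods of a complex, which we answer in this section. Throughout, $m\ge1$.

**Definition 4.1.** Consider a locally finite simplicial complex with vertex set $V$. We realize it in $\ell^2(V)$ by means of the nonnegative vectors $x$ whose support is a simplex.

1. The *affine realization* $X_a$ consists of those vectors with $\sum_vx_v=1$.
2. The *spherical realization* $X_s$ consists of those with $|x|=1$.

Radial projection identifies the two spaces. The *chordal metric* of each is $|x-x'|$. We put
$$r_m^a=\frac1{\sqrt{(m+1)(m+2)}},\qquad r_m^s=\frac1{\sqrt{m+2}}.$$

**Lemma 4.2.** *Suppose that the complex is finite and has dimension at most $m$. Let $(X,r_m)$ be either $(X_a,r_m^a)$ or $(X_s,r_m^s)$. For $0<r<r_m$ there is a continuous map $\rho:N_r(X)\to X$ whose restriction to $X$ is homotopic to the identity.*

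Proof. Choose $\eta>0$ with $(m+1)\eta<1-r/r_m$. For $y\in\mathbb R^V$ put
$$I(y)=\{v\in V: y_v>\max_uy_u-\eta\}.$$
We claim that $I(y)\subset\operatorname{supp}x$ whenever $x\in X$ and $|x-y|<r$.

Suppose instead that some $v\in I(y)$ lies outside $\sigma=\operatorname{supp}x$. Let $\omega$ be the indicator vector of $\sigma$ in the affine case, and let $\omega=x$ in the spherical case. Then $\langle x,\omega\rangle=1$ and $\|\omega\|_1\le m+1$. Put $z=\omega-\|\omega\|_1e_v$.

We have $|z|^2=|\omega|^2+\|\omega\|_1^2$. This is at most $(m+1)+(m+1)^2$ in the affine case, and at most $1+(m+1)$ in the spherical case. So $|z|\le1/r_m$ in both. On the other hand, $x_v=0$, and therefore
$$\frac r{r_m}\ge\langle x-y,z\rangle=1+\sum_{u\in\sigma}\omega_u(y_v-y_u)\ge1-(m+1)\eta.$$
This contradicts the choice of $\eta$, and proves the claim.

The vector with coordinates $(y_v-\max_uy_u+\eta)_+$ is nonzero, depends continuously on $y$, and has support $I(y)$. Let $\rho(y)$ be its normalization. By the claim, $\rho(y)\in X$ for $y\in N_r(X)$. For $x\in X$, the point $\rho(x)$ lies in the closed simplex $\operatorname{supp}x$. The normalized segments from $x$ to $\rho(x)$ give the homotopy. $\square$

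**Theorem 4.3.** *Every class $\alpha$ of a finite complex of dimension at most $m$ satisfies*
$$\lambda(\alpha)\le\sqrt{(m+1)(m+2)}\ \text{ on }X_a,\qquad\lambda(\alpha)\le\sqrt{m+2}\ \text{ on }X_s,$$
*for the chordal metrics. Equality holds in both cases for every nonzero class of the boundary of the $(m+1)$-simplex.*

Proof. If $a$ represents $\alpha$, then $a\circ\rho$ is a symbol on $N_r(X)$ whose restriction represents $\alpha$. So $R(\alpha)\ge r_m$ by Lemma 4.2, and the inequalities follow from Theorem 3.4.

Now let $X$ be the boundary of the simplex $\Delta$ with $n=m+2$ vertices. It is enough to show that, for $r>r_m$, the inclusion $X\subset N_r(X)$ extends to a continuous map $\Delta\to N_r(X)$. Indeed, every symbol on $N_r(X)$ then has class zero on $X$, so $R(\alpha)\le r_m$ when $\alpha\ne0$.

For $y\in\Delta$, let $\mu=y_i$ be its least coordinate. In the affine case $\mu\le1/n$. Distribute the mass $\mu$ equally among the other $n-1$ coordinates. This gives a point of $X$ at distance $\mu\sqrt{n/(n-1)}\le r_m^a$ from $y$. So $\Delta$ itself lies in $N_r(X)$.

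In the spherical case $\mu\le1/\sqrt n$. The point $x=(y-\mu e_i)/\sqrt{1-\mu^2}$ belongs to $X$, and $\langle x,y\rangle=\sqrt{1-\mu^2}$. It follows that
$$\big|x-\sqrt{1-\mu^2}\,y\big|=\mu\le r_m^s.$$
So $y\mapsto\sqrt{1-\mu^2}\,y$ is the required extension. $\square$

**Remark 4.4.** The boundary of the $(m+1)$-simplex is an $m$-sphere, so it has nonzero classes in degree $m$ modulo $2$. Thus Theorem 4.3 is sharp for projections when $m$ is even, and for unitaries when $m$ is odd. In the other degree, for $m\ge2$, the boundary of the $m$-simplex gives the same lower bound with $m-1$ in place of $m$.

## 5. The path metrics on a simplicial complex.

We turn to the metrics that occur in [WXY] and [WXYZ]. Let $d_1$ be the path metric of $X_a$ induced by the $\ell^1$ norm, and let $d_s$ be the path metric of $X_s$ induced by the Hilbert norm. Points in different components are at infinite distance.

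**Remark 5.1.** We shall use two facts.

1. If the coordinates of $v$ add up to zero, its positive and negative parts both have $\ell^1$ norm $\|v\|_1/2$. So $|v|\le\|v\|_1/\sqrt2$. Hence
$$|x-x'|\le d_1(x,x')/\sqrt2\ \text{ on }X_a,\qquad|x-x'|\le d_s(x,x')\ \text{ on }X_s.$$
2. If two projections $p,q$ of a C\*-algebra are joined by a curve of projections of length $\ell<\pi/2$, then $\|p-q\|\le\sin\ell$. This follows from the formula relating the rectifiable metric to the norm, due to Porta and Recht [PR], Phillips [Ph] and Brown [B]; see [ACS, Theorem 3.5]. In particular, two symmetries joined by a curve of symmetries of length less than $\pi/2$ are at distance less than $\sqrt2$.

**Theorem 5.2.** *Every class $\alpha$ of a finite complex of dimension at most $m$ satisfies*
$$\lambda(\alpha)\le\sqrt{\frac{(m+1)(m+2)}2}\ \text{ for }d_1,\qquad\lambda(\alpha)\le\sqrt{m+2}\ \text{ for }d_s.$$
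*Every nonzero class $\alpha$ of the boundary of the $(m+1)$-simplex satisfies*
$$\lambda(\alpha)\ge\frac\pi8(m+1)\ \text{ for }d_1,\qquad\lambda(\alpha)\ge\frac\pi4\sqrt m\ \text{ for }d_s.$$

Proof. The upper bounds follow from Theorem 4.3 and item 1 of (5.1).

For the lower bounds, let $\Delta$ be the affine simplex with $n=m+2$ vertices and let $X$ be its boundary. We transfer $d_s$ to $X$ by radial projection. Put $\ell_0=4/(m+1)$ for $d_1$, and $\ell_0=2/\sqrt m$ for $d_s$. Let $s$ be an $L$-Lipschitz symmetry on $X$ with $L\ell_0<\pi/2$. We must show that $[s]=0$.

Take $0<\eta<1/6$. For $y\in\Delta$ put
$$w_i(y)=(\min_ly_l+\eta-y_i)_+ .$$
If $w_i(y)>0$, then $y_i<1/n+\eta<1/2$, and we can define
$$\pi_i(y)=\frac{y-y_ie_i}{1-y_i}\in X.$$

Suppose that $w_i(y)>0$ and $w_j(y)>0$, with $i\ne j$. Let
$$z=\frac{y-y_ie_i-y_je_j}{1-y_i-y_j}.$$
Then $\pi_i(y)=(1-t)z+te_j$, where $t=y_j/(1-y_i)$. Adding the inequalities $y_j<y_l+\eta$ over all $l\ne i$, we obtain
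$$t\le\frac1{m+1}+2\eta.$$

The segment from $\pi_i(y)$ to $z$ lies in a facet, and its $d_1$-length is $2t$. To estimate its $d_s$-length $\vartheta$, note that $z\perp e_j$. Also $|z|\ge1/\sqrt m$, because $z$ has at most $m$ nonzero coordinates. Therefore
$$\vartheta\le\tan\vartheta=\frac t{(1-t)|z|}\le\frac1{\sqrt m}+O(\eta).$$

The same estimates hold for the segment from $\pi_j(y)$ to $z$. So $\pi_i(y)$ and $\pi_j(y)$ are joined in $X$ by a path of length at most $\ell_0+O(\eta)$, uniformly in $y$. For $\eta$ small, item 2 of (5.1) gives
$$\|s(\pi_i(y))-s(\pi_j(y))\|<\sqrt2 .$$
By Lemma 2.4, it follows that
$$b(y)=\frac{\sum_iw_i(y)\,s(\pi_i(y))}{\sum_iw_i(y)}$$
is a symbol on $\Delta$, where the sums run over the indices with $w_i(y)>0$.

If $y\in X$, then $y=\pi_i(y)$ for an index with $y_i=0$, and this index has $w_i(y)>0$. So Lemma 2.4 applies as well to every convex combination of $s(y)$ and $b(y)$. Hence $[s]=[b|_X]$, which is zero because $\Delta$ is contractible. $\square$

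For a locally finite complex $X$, we identify $K_i(C_0(X))$ with $\tilde K^i(X^+)$, where $X^+=X\cup\{\infty\}$ is the one-point compactification. Every class is represented by a symbol $a$ that equals $a(\infty)$ outside some compact set $K\subset X$.

**Proposition 5.3.** *Let $X$ be a locally finite complex of dimension at most $m$, and let $\delta>0$. Every class in $K_i(C_0(X))$ is represented by a symmetry that is constant outside a compact set, and whose Lipschitz constant exceeds the corresponding upper bound of Theorem 5.2 by at most $\delta$.*

Proof. Let $a$ and $K$ be as above. Let $V_0$ be the finite set of vertices of the closed simplices that meet $K$. Send all other vertices to a new vertex $*$. The images of the simplices of $X$, together with $*$, form a finite complex $Z$ of dimension at most $m$.

Define $\pi:X^+\to Z$ as follows. It preserves the coordinates indexed by $V_0$ and sends $\infty$ to $*$. The coordinate of $\pi(x)$ at $*$ is $\sum_{v\notin V_0}x_v$ in the affine case, and $(\sum_{v\notin V_0}x_v^2)^{1/2}$ in the spherical case. This map is continuous and equals $*$ outside a compact set. It does not increase $\ell^1$ distances in the first case, nor $\ell^2$ distances in the second.

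A closed simplex with a vertex outside $V_0$ misses $K$, so $a=a(\infty)$ on it. We can therefore define a symbol $a'$ on $Z$ by putting $a'=a$ on the simplices with all vertices in $V_0$, and $a'=a(\infty)$ on those that contain $*$. Then $a=a'\circ\pi$.

Apply Theorem 4.3 to $[a']$ and compose the resulting symmetry with $\pi$. The estimates in item 1 of (5.1) give the stated bounds. $\square$

The theorem of [WXY] also keeps the representative constant outside the $1$-neighbourhood of $K$. This costs only a numerical factor.

**Proposition 5.4.** *Let $X=X_a$ be a locally finite complex of dimension at most $m$. Let $a$ be a symbol on $X^+$ that equals $a(\infty)$ outside a nonempty compact set $K\subset X$. Then $[a]$ is represented by a symmetry that is $43(m+1)$-Lipschitz for $d_1$ and constant on $\{x:d_1(x,K)\ge1\}$.*

Proof. Put $\chi(x)=(1-d_1(x,K))_+$. If $\chi(x)>0$, the support of $x$ meets that of a point of $K$. So $\chi$ has compact support. Define
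$$\Phi:X^+\to\ell^2(V)\times\mathbb R,\qquad\Phi(x)=(\chi(x)x,\chi(x)),\quad\Phi(\infty)=0.$$
The set $Z=\Phi(X^+)$ is compact, and
$$|\Phi(x)-\Phi(x')|\le|x-x'|+\sqrt2\,|\chi(x)-\chi(x')|\le\frac3{\sqrt2}\,d_1(x,x').$$

Let $r=1/(20(m+1))$. Take $(y,t)\in N_r(Z)$ with $t\ge1/2$, and any $x$ with $|(y,t)-\Phi(x)|<r$. Then $\chi(x)>0.45$.

The vector $y'$ with coordinates $(y_v-r)_+$ is supported in $\operatorname{supp}x$. Each of its coordinates differs from that of $\chi(x)x$ by less than $2r$. So $\|y'-\chi(x)x\|_1<0.1$, and in particular $y'\ne0$. The point $\rho(y)=y'/\|y'\|_1$ lies in the closed simplex $\operatorname{supp}x$, and
$$\|\rho(y)-x\|_1\le\frac{2\|y'-\chi(x)x\|_1}{\chi(x)}<0.45.$$
If $t=1/2$, then $d_1(x,K)=1-\chi(x)>0.45$. In this case the whole segment from $x$ to $\rho(y)$ misses $K$.

It follows that
$$b(y,t)=\begin{cases}a(\rho(y)),&t\ge1/2,\\ a(\infty),&t\le1/2,\end{cases}$$
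is a well-defined symbol on $N_r(Z)$. Moreover $b\circ\Phi$ is homotopic to $a$. On $\{\chi\ge1/2\}$ we move along the segments from $\rho(\chi(x)x)$ to $x$. On $\{\chi\le1/2\}$ we keep the constant value $a(\infty)$.

By Theorem 3.4, $\lambda([b|_Z])\le20(m+1)$. Since $60/\sqrt2<43$, composing a nearly optimal symmetry on $Z$ with $\Phi$ gives the result. $\square$

## 6. Scalar curvature and Euclidean neighbourhoods.

In [WXY] and [WXYZ], Lipschitz representatives are used to twist the Dirac operator. Because the constant in Theorem 3.3 is exact, it gives a sharp inequality in this way. A smooth map $f$ is called *area-nonincreasing* if $|df(v)\wedge df(w)|\le|v\wedge w|$ for all tangent vectors $v,w$ at the same point.

**Theorem 6.1.** *Let $M$ be a closed connected Riemannian spin manifold of dimension $n\ge2$, with $\operatorname{Sc}\ge n(n-1)$. Let $f:M\to\mathbb R^N$ be smooth and area-nonincreasing. Then, for every $r>1$,*
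$$f_*[M]=0\quad\text{in }H_n\big(N_r(f(M));\mathbb Q\big).$$

Proof. Suppose that $f_*[M]\ne0$. Put $X=f(M)$, and fix $1<g<r'<r$.

Case 1: $n$ is even. Choose a compact polyhedron $P$ with $N_{r'}(X)\subset P\subset N_r(X)$. There is $\omega\in H^n(P;\mathbb Q)$ with $\langle f^*\omega,[M]\rangle\ne0$. The Chern character is a rational isomorphism. So, after multiplying $\omega$ by a positive integer, we can find a vector bundle on $P$ whose Chern character is $\omega$ plus a constant.

By Theorem 3.3, its class on $X$ is represented by a pencil with gap $g$. The positive spectral projection $p$ of this pencil is smooth near $X$. By Lemma 2.5, $\|\partial_vp\|\le|v|/(2g)$ at the points of $X$.

The connection $p\circ d$ on the range of $p$ has curvature
$$\Omega(v,w)=p\,[\partial_vp,\partial_wp]\,p.$$
At the points of $X$, this has norm at most $1/(2g^2)$ for orthonormal $v,w$. As $\Omega$ is bilinear and alternating,
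$$\|\Omega(v,w)\|\le\frac{|v\wedge w|}{2g^2}\qquad\text{for all }v,w.$$

Let $E$ be the pull-back of this bundle by $f$, and let $D_E$ be the twisted Dirac operator. The Lichnerowicz formula [LM, Theorem II.8.17] reads
$$D_E^2=\nabla^*\nabla+\frac{\operatorname{Sc}}4+\sum_{i<j}e_ie_j\otimes\Omega\big(df(e_i),df(e_j)\big),$$
where $(e_i)$ is an orthonormal frame. The last sum has norm at most $n(n-1)/(4g^2)$, which is less than $\operatorname{Sc}/4$. So $D_E$ is invertible and has index zero. The untwisted formula shows in the same way that $\hat A(M)=0$.

However, the Atiyah–Singer theorem [LM, Theorem III.13.10] gives
$$\operatorname{ind}D_E=\operatorname{rank}(E)\,\hat A(M)+\langle f^*\omega,[M]\rangle\ne0,$$
a contradiction.

Case 2: $n$ is odd. Let $\gamma:S^1\to\mathbb R^2$ parametrize the circle of radius $r$ centred at the origin. Give $S^1$ a metric so long that $\gamma$ has a small constant speed $\delta$. Put $M'=M\times S^1$ and $f'=f\times\gamma$. Then
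$$N_r(f'(M'))\subset N_r(X)\times(\mathbb R^2\setminus\{0\}).$$
By the Künneth formula, $f'_*[M']\ne0$ in the rational homology of $N_r(f'(M'))$.

Repeat Case 1 for $f'$, using a frame adapted to the product. The curvature sum now has norm at most
$$\frac{n(n-1)}{4g^2}+\frac{n\,\delta\,\sup\|df\|}{2g^2}.$$
For $\delta$ small this is less than $n(n-1)/4$, and we reach the same contradiction. $\square$

**Remark 6.2.** The inclusion of the unit sphere in $\mathbb R^{n+1}$ shows that the conclusion fails for $r=1$. For maps into spheres, Theorem 6.1 gives the inequality in Llarull's theorem [Ll], and the curvature estimate above follows his method. For $1$-Lipschitz maps and $n\ge4$, a radius depending only on $n$ follows, without the spin hypothesis, from the recent codimension-two width theorem [O]. Theorem 6.1 gives the optimal radius in the spin case, and assumes only a bound on areas.

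## References

[ACS] E. Andruchow, G. Corach and D. Stojanoff, *Projective spaces of a C\*-algebra*, Integral Equations Operator Theory 37 (2000).

[B] L. G. Brown, *The rectifiable metric on the set of closed subspaces of Hilbert space*, Trans. Amer. Math. Soc. 337 (1993).

[CGM] A. Connes, M. Gromov and H. Moscovici, *Group cohomology with Lipschitz control and higher signatures*, Geom. Funct. Anal. 3 (1993).

[DK] C. Davis and W. M. Kahan, *The rotation of eigenvectors by a perturbation. III*, SIAM J. Numer. Anal. 7 (1970).

[GL] M. Gromov and H. B. Lawson, *Spin and scalar curvature in the presence of a fundamental group. I*, Ann. of Math. 111 (1980).

[GWY] H. Guo, C. Wang and G. Yu, *Quantitative K-homology of uniform Roe algebras*, arXiv:2610.34050.

[GY] H. Guo and G. Yu, *Covering complexity, scalar curvature, and quantitative K-theory*, arXiv:2203.15003.

[HKT] N. Higson, G. Kasparov and J. Trout, *A Bott periodicity theorem for infinite dimensional Euclidean space*, Adv. Math. 135 (1998).

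[K] J. Kaad, *Spectral localizers in KK-theory*, arXiv:2508.08668.

[Ll] M. Llarull, *Sharp estimates and the Dirac operator*, Math. Ann. 310 (1998).

[LM] H. B. Lawson and M.-L. Michelsohn, *Spin Geometry*, Princeton University Press, 1989.

[Lo] T. A. Loring, *K-theory and pseudospectra for topological insulators*, arXiv:1502.03498.

[LS] T. A. Loring and H. Schulz-Baldes, *Finite volume calculation of K-theory invariants*, New York J. Math. 23 (2017).

[O] OpenAI, *Positive scalar curvature and uniform codimension-two width*, preprint, 2026, github.com/openai/math.

[Ph] N. C. Phillips, *The rectifiable metric on the space of projections in a C\*-algebra*, Internat. J. Math. 3 (1992).

[PR] H. Porta and L. Recht, *Minimality of geodesics in Grassmann manifolds*, Proc. Amer. Math. Soc. 100 (1987).

[R] M. A. Rieffel, *Vector bundles and Gromov–Hausdorff distance*, arXiv:math/0608266.

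[W] E. Witten, *Supersymmetry and Morse theory*, J. Differential Geom. 17 (1982).

[WXY] J. Wang, Z. Xie and G. Yu, *Decay of scalar curvature on uniformly contractible manifolds with finite asymptotic dimension*, arXiv:2101.11584.

[WXYZ] J. Wang, Z. Xie, G. Yu and B. Zhu, *Filling radius, quantitative K-theory and positive scalar curvature*, arXiv:2311.15347.

[Y] G. Yu, *The coarse Baum–Connes conjecture for spaces which admit a uniform embedding into Hilbert space*, Invent. Math. 139 (2000).

Mathematics Subject Classification 2020: Primary 19L99, 46L80. Secondary 53C23, 53C27.
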